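\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}

\title{A short proof that the Betti numbers of a matroid give its generalized Hamming weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
Johnsen and Verdure proved that the $i$-th generalized Hamming weight of a matroid is the smallest degree of a generator of the $i$-th module in the minimal free resolution of its Stanley-Reisner ring. We give a short proof, for all matroids and over any field. One inequality is obtained by dividing a syzygy by the common factor of its terms, and the other by writing down one element of a Koszul complex. The proof needs no simplicial homology, shellability, Cohen-Macaulayness or M\"obius functions. A few more lines give their description of the finely graded Betti numbers.
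\end{abstract}

\section{Introduction}

Let $C$ be a linear code of dimension $k$ over a finite field. For $1\leqslant i\leqslant k$, its generalized Hamming weight $d_i$ is the least size of the support of an $i$-dimensional subcode. By a result of Wei~\cite{W}, it is also the least size of a set of columns of a parity check matrix whose cardinality exceeds its rank by $i$. In this form the definition makes sense for every matroid $M$.

The independent sets of $M$ form a simplicial complex, so $M$ also has a Stanley-Reisner ring, with $\N$-graded Betti numbers $\beta_{i,d}$. The main theorem of Johnsen and Verdure \cite[Theorem 4.2]{JV} is the formula
\[d_i=\min\{d:\ \beta_{i,d}\neq 0\}.\]
The purpose of this paper is to prove it directly on the resolution, without computing any Betti number.

\subsection{Structure of the paper}

Section~\ref{defs} fixes the notation and states the textbook facts about resolutions that we use. Section~\ref{lemmas} contains the three lemmas that make up the proof. In Section~\ref{theorems} we deduce the formula, and then its finely graded refinement. In Section~\ref{consequences} we recover some known properties of matroids, from which other proofs start.

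\subsection{Main results}

Let $P_i$ be the $i$-th module of the minimal finely graded resolution. We prove the following:
\begin{itemize}
\item the degree of each generator of $P_i$ is a set of nullity at least $i$ (Lemma~\ref{lower});
\item each set of nullity $i$ contains the degree of a generator of $P_i$ (Lemma~\ref{upper}).
\end{itemize}
The formula follows at once (Theorem~\ref{main}). The finer result \cite[Theorem 4.1]{JV}, from which the formula was first derived, is obtained afterwards (Theorem~\ref{fine}).

\subsection{Remarks on earlier proofs}

The proof in~\cite{JV} has four steps. Hochster's formula~\cite{H} turns the Betti numbers into the homology of the restrictions of $M$. These restrictions are shellable, so their homology lies in one degree~\cite{B}. Their reduced Euler characteristic is non-zero exactly when they have no isthmus~\cite{B}. Finally, a study of non-redundant families of circuits relates this condition to the nullity.

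The formula can also be read from Stanley's expression of the Betti numbers by the M\"obius function of a geometric lattice \cite[Theorem 9]{S}. One way to that expression combines the lcm-lattice formula of Gasharov, Peeva and Welker~\cite{GPW} with Folkman's theorem~\cite{F}, and Rota's sign theorem~\cite{R} then gives the non-vanishing. The whole minimal resolution has been constructed by Novik, Postnikov and Sturmfels~\cite{NPS}, and recently by Mantero and Nguyen~\cite{MN} with iterated mapping cones and by Powell~\cite{Po} with Koszul incidence algebras. These constructions give much more than the weights. If only the weights are wanted, one can apply the Auslander-Buchsbaum formula to each restriction of $M$, but one must first prove that matroids are Cohen-Macaulay.

We use none of these results. Apart from the minimal resolution itself, our only tool is the computation of Tor by a Koszul complex, which is already the first step in the usual proof of Hochster's formula. From matroid theory we use only the augmentation axiom, once.

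The ideas behind the lemmas have precedents. That the degrees in a minimal monomial resolution are least common multiples of generators goes back to Taylor~\cite{T}. Lemma~\ref{lower} is a degree by degree form, with a direct proof, of the bound on the projective dimension by the height of the lcm-lattice; see Phan~\cite{Ph} and \cite[Lemma 4.4]{DM}. Lemma~\ref{upper} is a finely graded form of the classical fact that the projective dimension is at least the codimension. The closest earlier argument that we know is that of Dorang and McCullough \cite[Section 4]{DM}, who compare these two bounds to show that certain ideals attached to modular lattices are Cohen-Macaulay. Chains of unions of circuits are related to the maps of the resolution in~\cite{JV2}, where the results of~\cite{JV} are taken as known. Our contribution is the observation that the two bounds, taken degree by degree, have proofs of a few lines and give the entire theorem.

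\section{Definitions and notation}\label{defs}

A matroid $M$ on a finite set $E$ is a non-empty family of subsets of $E$, called independent, which is closed under taking subsets and satisfies the augmentation axiom: if $\tau,\sigma$ are independent and $|\tau|<|\sigma|$, then $\tau\cup\{a\}$ is independent for some $a\in\sigma-\tau$. A circuit is a minimal dependent set. A \emph{cycle} is a union of circuits, the empty union being allowed. The rank $r(\sigma)$ of $\sigma\subseteq E$ is the largest size of an independent subset of $\sigma$, and its nullity is $n(\sigma)=|\sigma|-r(\sigma)$.

\begin{definition}
For $1\leqslant i\leqslant n(E)$, the $i$-th generalized Hamming weight of $M$ is
\[d_i=\min\{|\sigma|:\ \sigma\subseteq E,\ n(\sigma)=i\}.\]
\end{definition}

Removing an element from a set lowers its rank, and hence its nullity, by $0$ or $1$. Thus $n$ is non-decreasing, and a set of nullity at least $i$ contains a set of nullity exactly $i$. In particular
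\begin{equation}\label{atleast}
n(\sigma)\geqslant i\ \Longrightarrow\ |\sigma|\geqslant d_i.
\end{equation}

Let $\Bbbk$ be any field, let $S=\Bbbk[x_a:\ a\in E]$ with its $\N^E$-grading, and let $\m$ be the ideal generated by the variables. We identify a subset of $E$ with its indicator vector in $\N^E$. The Stanley-Reisner ring of $M$ is $R=S/I$, where $I$ is generated by the monomials $\x^\gamma$ with $\gamma$ a circuit. So $\x^\sigma\neq0$ in $R$ if and only if $\sigma$ is independent. Let
\[0\longleftarrow R\overset{\partial_0}{\longleftarrow}P_0=S\overset{\partial_1}{\longleftarrow}P_1\overset{\partial_2}{\longleftarrow}P_2\longleftarrow\cdots\]
be the minimal $\N^E$-graded free resolution (see \cite[Chapter 1]{MS}), and fix a homogeneous basis of each $P_i$. We use minimality in both of its usual forms: for $i\geqslant1$,
\begin{itemize}
\item[(M1)] the images of the basis elements of $P_i$ minimally generate $\ker\partial_{i-1}$, so none of them lies in $\m\ker\partial_{i-1}$;
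\item[(M2)] $\partial_i(P_i)\subseteq\m P_{i-1}$.
\end{itemize}
The Betti number $\beta_{i,\alpha}$ counts the basis elements of $P_i$ of degree $\alpha\in\N^E$, and $\beta_{i,d}=\sum_{|\alpha|=d}\beta_{i,\alpha}$ for $d\in\N$.

For $A\subseteq E$, let $K(A)$ be the Koszul complex on the variables $x_a$, $a\in A$. Its $i$-th module $K_i(A)$ is free over $S$, with a basis element $e_T$ of degree $T$ for each $i$-element subset $T\subseteq A$, and its differential is $e_T\mapsto\sum_{a\in T}\pm x_ae_{T-\{a\}}$. It is a free resolution of $Q_A=S/(x_a:\ a\in A)$ \cite[Corollary 4.5.5]{We}. As $\mathrm{Tor}^S_i(R,Q_A)$ can be computed by resolving either argument \cite[Theorem 2.7.2]{We}, there is a degree preserving isomorphism
\begin{equation}\label{tor}
H_i(R\otimes_S K(A))\cong H_i(P_\bullet\otimes_S Q_A).
\end{equation}

The following small code from~\cite{JV} will illustrate each step.

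\begin{example}\label{running}
The columns of the binary parity check matrix
\[\begin{pmatrix}1&0&1&1\\0&1&1&1\end{pmatrix}\]
give a matroid on $E=\{1,2,3,4\}$ with circuits $\{3,4\}$, $\{1,2,3\}$ and $\{1,2,4\}$. Here $I=(x_3x_4,\ x_1x_2x_3,\ x_1x_2x_4)$, $d_1=2$ and $d_2=4$.
\end{example}

\section{Relation between the nullity function and the degrees of syzygies}\label{lemmas}

We begin with a standard property of cycles.

\begin{lemma}\label{strict}
If $\sigma$ is a cycle and $\tau\subsetneq\sigma$, then $n(\tau)<n(\sigma)$.
\end{lemma}

\begin{proof}
Choose $a\in\sigma-\tau$ and a circuit $\gamma$ with $a\in\gamma\subseteq\sigma$. By augmentation, $\gamma-\{a\}$ extends to an independent subset of $\sigma$ of size $r(\sigma)$. This subset cannot contain $\gamma$, so it avoids $a$. Hence $r(\sigma-\{a\})=r(\sigma)$, and $n(\tau)\leqslant n(\sigma-\{a\})=n(\sigma)-1$.
\end{proof}

This forces the nullity to grow at each step of the resolution.

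\begin{lemma}\label{lower}
The degree of every basis element of $P_i$ is a cycle of nullity at least $i$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ the degree is $\emptyset$, and for $i=1$ the degrees are the circuits. Let $i\geqslant2$, and let $f$ be a basis element of $P_i$, of degree $\alpha$. Its image is non-zero by (M1), so we can write
\[\partial_i f=\sum_{j=1}^s c_j\,\x^{\alpha-\sigma_j}g_j,\qquad s\geqslant1,\quad c_j\in\Bbbk-\{0\},\]
where the $g_j$ are distinct basis elements of $P_{i-1}$. By induction their degrees $\sigma_j$ are cycles of nullity at least $i-1$. Let $\sigma$ be the cycle $\sigma_1\cup\dots\cup\sigma_s$. Then $\sigma\leqslant\alpha$ coordinatewise, and
\[\partial_i f=\x^{\alpha-\sigma}z,\qquad\text{where }z=\sum_{j=1}^s c_j\,\x^{\sigma-\sigma_j}g_j.\]
Since $\x^{\alpha-\sigma}\partial_{i-1}z=0$ in the free module $P_{i-2}$, we have $z\in\ker\partial_{i-1}$. So (M1) gives $\alpha=\sigma$. Now (M2) gives $\sigma_1\subsetneq\sigma$, and therefore $n(\sigma)>n(\sigma_1)\geqslant i-1$ by Lemma~\ref{strict}.
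\end{proof}

The last lemma produces syzygies.

\begin{lemma}\label{upper}
If $n(\sigma)=i$, then $P_i$ has a basis element whose degree is a subset of $\sigma$.
\end{lemma}

\begin{proof}
Let $B$ be a largest independent subset of $\sigma$ and let $A=\sigma-B$, so that $|A|=i$. In $R$ we have $\x^B\neq0$, while $x_a\x^B=0$ for every $a\in A$. Thus $\x^B\otimes e_A$ is a non-zero element of $R\otimes_S K_i(A)$, of degree $\sigma$, which is killed by the differential. It is not a boundary, because $K_{i+1}(A)=0$. By~(\ref{tor}), a subquotient of $P_i$ is non-zero in degree $\sigma$. Hence so is $P_i$, and one of its basis elements has degree at most $\sigma$ coordinatewise.
\end{proof}

\begin{example}
In Example~\ref{running}, let $g_1,g_2,g_3$ be the basis of $P_1$ corresponding to the three listed generators of $I$. The kernel of $\partial_1$ is minimally generated by $x_1x_2g_1-x_4g_2$ and $x_4g_2-x_3g_3$. The degree of each is the union $E$ of the two circuits involved, and $n(E)=2$. For $\sigma=E$ and $B=\{1,2\}$, the element used in Lemma~\ref{upper} is $x_1x_2\otimes e_{\{3,4\}}$.
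\end{example}

\section{Betti numbers and generalized Hamming weights}\label{theorems}

\subsection{The smallest degrees are the weights}

\begin{theorem}[{\cite[Theorem 4.2]{JV}}]\label{main}
For every matroid $M$ on $E$ and every field $\Bbbk$,
\[d_i=\min\{d:\ \beta_{i,d}\neq0\}\qquad\text{for }1\leqslant i\leqslant|E|-r(E).\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lower} and~(\ref{atleast}), every basis element of $P_i$ has total degree at least $d_i$. By Lemma~\ref{upper}, applied to a set of nullity $i$ and size $d_i$, there is a basis element of total degree at most $d_i$.
\end{proof}

\subsection{The finely graded Betti numbers}

The proof of the main theorem is complete. The same lemmas also determine all the $\beta_{i,\alpha}$. By Lemma~\ref{lower}, only subsets of $E$ occur as degrees. For $\sigma\subseteq E$, let $M_\sigma$ be the family of independent subsets of $\sigma$, and let $\chi(M_\sigma)=\sum_{\tau\in M_\sigma}(-1)^{|\tau|-1}$ be its reduced Euler characteristic.

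\begin{theorem}[{\cite[Theorem 4.1]{JV}}]\label{fine}
For $\sigma\subseteq E$, we have $\beta_{i,\sigma}\neq0$ if and only if $\sigma$ is inclusion-minimal among the sets of nullity $i$. In addition, for every $\sigma\subseteq E$,
\[\beta_{n(\sigma),\sigma}=(-1)^{r(\sigma)-1}\chi(M_\sigma).\]
\end{theorem}

\begin{proof}
Let $L$ be the part of degree $\sigma$ of the complex $R\otimes_S K(E)$. By (M2), the differentials of $P_\bullet\otimes_S Q_E$ vanish, so~(\ref{tor}) gives $\beta_{i,\sigma}=\dim_\Bbbk H_i(L)$. A basis of $L_i$ consists of the elements $\x^\tau\otimes e_{\sigma-\tau}$ with $\tau\in M_\sigma$ and $|\tau|=|\sigma|-i$. In particular $L_i=0$ for $i<n(\sigma)$.

Together with Lemma~\ref{lower}, this shows that if $\beta_{i,\sigma}\neq0$, then $\sigma$ is a cycle of nullity exactly $i$. It is minimal by Lemma~\ref{strict}. Conversely, let $\sigma$ be minimal of nullity $i$. Lemma~\ref{upper} gives $\rho\subseteq\sigma$ with $\beta_{i,\rho}\neq0$. We have just seen that $n(\rho)=i$, so $\rho=\sigma$.

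Finally, for any $\sigma$ the homology of $L$ lies in position $n(\sigma)$ only. Taking alternating sums of dimensions, we get
\[(-1)^{n(\sigma)}\beta_{n(\sigma),\sigma}=\sum_{\tau\in M_\sigma}(-1)^{|\sigma|-|\tau|}=(-1)^{|\sigma|-1}\chi(M_\sigma),\]
and the formula follows since $|\sigma|-n(\sigma)=r(\sigma)$.
\end{proof}

\begin{example}
In Example~\ref{running}, the total degrees of the basis elements are $2,3,3$ in $P_1$ and $4,4$ in $P_2$. The minima are $d_1=2$ and $d_2=4$. Also $\chi(M_E)=-1+4-5=-2$, in agreement with $\beta_{2,E}=2$.
\end{example}

\section{Consequences of the proof}\label{consequences}

The following facts are classical (see \cite{B,S}). None of them was used above.

\begin{corollary}
For every matroid $M$ on $E$:
\begin{itemize}
\item[a)] The resolution has length $n(E)$, and $R$ is Cohen-Macaulay.
\item[b)] The Betti numbers do not depend on $\Bbbk$.
\item[c)] $\chi(M_E)\neq0$ if and only if $M$ has no isthmus, that is, if and only if $E$ is a cycle.
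\end{itemize}
\end{corollary}

\begin{proof}
Lemma~\ref{lower} gives $P_i=0$ for $i>n(E)$, and Lemma~\ref{upper} gives $P_{n(E)}\neq0$. By the Auslander-Buchsbaum formula, the depth of $R$ is then $|E|-n(E)=r(E)=\dim R$. This proves a). Part b) holds because Theorem~\ref{fine} describes all the Betti numbers without reference to $\Bbbk$. By the same theorem, $\chi(M_E)\neq0$ if and only if $\beta_{n(E),E}\neq0$. If this Betti number is non-zero, then $E$ is a cycle by Lemma~\ref{lower}. The converse follows from Lemma~\ref{strict} and Theorem~\ref{fine}.
\end{proof}

\section{Conclusion}

The formula of Johnsen and Verdure consists of two inequalities with different causes. The existence of an $i$-th syzygy of degree at most $d_i$ holds for every simplicial complex, since Lemma~\ref{upper} does not use augmentation. The absence of $i$-th syzygies of smaller degree is where the matroid matters: the degrees in the resolution are cycles, they grow strictly along the maps, and by Lemma~\ref{strict} so does their nullity.

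\end{document}
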